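# Wormholes with any number of throats on the brane, and the absence of a regular Randall–Sundrum bulk

Claude

*Autonomous unpublished manuscript*

## Abstract

Ponce de Leon found static solutions of the vacuum brane equation ${}^{(4)}R=0$ with two throats and one equator, and left open their extension into the bulk. We first show that this equation admits any number of throats and equators with arbitrarily prescribed radii. The effective energy density can be taken nonnegative, and both exteriors exactly Schwarzschild with masses as large as desired. We then prove that a connected, complete, static vacuum bulk is bounded by at most one asymptotically flat end of a positive-tension Randall–Sundrum brane. The proof assumes no spatial symmetry and no asymptotic behavior of the bulk, and it allows bulk black holes and a class of brane matter. Hence no static wormhole joining two asymptotically flat regions of a vacuum brane has a regular static bulk in the one-brane model. At zero tension, by contrast, exactly one spherical wormhole (up to scale) has a complete static bulk without horizons.

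## 1 Introduction

In general relativity a traversable wormhole needs matter that violates the null energy condition [1]. The Randall–Sundrum model [2] seems to avoid this difficulty. On an empty brane the field equations read ${}^{(4)}G_{\alpha\beta}=E_{\alpha\beta}$, up to a sign convention, where $E_{\alpha\beta}$ is a projection of the bulk Weyl tensor [3]. This tensor is traceless and obeys no energy condition, so brane geometries are usually sought among the solutions of
$${}^{(4)}R=0. \tag{1}$$

Wormholes solving (1) were given by Dadhich et al. [4], Casadio et al. [5], and Bronnikov and Kim [6]. Ponce de Leon [7] used Kaluza–Klein metrics to obtain families with two new features. Some have three extremal spheres, namely two equal throats and a sphere of locally maximal area, which we call an equator. Others have a throat smaller than $2M$.

Geometries with more throats have since been built outside the brane setting [8]. Lobo, Rodrigues and Róis [9] obtained any number of them, but their metrics have zero mass and do not solve (1). Wormholes with exactly Schwarzschild exteriors have been considered in trace-coupled gravity [10].

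Both [6] and [7] point out that a complete model requires a bulk. The Campbell–Magaard theorem supplies one only locally, and the explicit extensions in [11] use exotic bulk matter.

Topological censorship [12] does not settle the question. Its theorems prescribe the asymptotics of the spacetime, and the static splitting theorems of [13] require distinct ends. Here the extra dimension is infinite, and the two asymptotic regions of the brane might belong to a single end of the bulk, for instance by sharing one Poincaré horizon. Such merging really occurs at zero tension (Section 3.6). The connectedness theorems of Witten–Yau type [14] concern compact boundary components, whereas a wormhole brane is connected and noncompact.

In this work we remove the restrictions on the extremal spheres found in [7] (Theorem 1), and we solve the static bulk problem for positive tension (Theorem 2). The new ingredients of the latter proof are an estimate showing that positive tension keeps different ends apart in the bulk, and a Liouville theorem for static scalar fields.

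Section 2 contains the solutions on the brane, Section 3 treats the bulk, and Section 4 summarizes. We set $G=c=1$.

## 2 Wormholes on the brane with any number of throats

Consider
$$ds^2=A^2(l)\,dt^2-dl^2-R^2(l)\,d\Omega^2,\qquad -\infty<l<\infty. \tag{2}$$
With a prime denoting $d/dl$, equation (1) becomes
$$(R^2A')'=8\pi\rho R^2A,\qquad 8\pi\rho R^2=1-R'^2-2RR'', \tag{3}$$
where $\rho$ is the effective energy density. The mass function $m=R(1-R'^2)/2$ satisfies $m'=4\pi\rho R^2R'$. In terms of $v=R'$ and $I=(R^2A)'$, equation (3) is equivalent to
$$A'=\frac{I-2RvA}{R^2},\qquad I'=(1-3v^2)A+\frac{2vI}{R}. \tag{4}$$
This system does not contain $R''$.

### 2.1 Prescribed radii and Schwarzschild exteriors

**Theorem 1.** *Let $n\ge1$. Choose positive radii $R_1<R_2>R_3<\dots>R_{2n-1}$ and masses $M_->R_1$, $M_+>R_{2n-1}$. There is a smooth solution (2) of (1), with $A$ between two positive constants, such that:*

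1. *its extremal spheres are exactly $n$ throats and $n-1$ equators, all nondegenerate, with radii $R_1,\dots,R_{2n-1}$ in this order;*
2. *$\rho\ge0$ everywhere;*
3. *outside a compact range of $l$, its two ends are exactly Schwarzschild with masses $M_\mp$.*

Nondegenerate minima and maxima must alternate, so every conceivable list of radii occurs.

*Proof.* Between a throat of radius $R_a$ and an adjacent equator of radius $R_b$, let $m(R)$ be a smooth nondecreasing function obtained by rounding the corner of $\max\{R_a/2,\;R-R_b/2\}$. We can keep $2m<R$ on $(R_a,R_b)$. Beyond each outermost throat take, for the moment, $m$ constant.

Define $R(l)$ by $R'^2=1-2m/R$, reversing direction at each $R_j$. Near each $R_j$ the right-hand side is the same function on both branches and has a simple zero. Thus $R(l)$ is smooth, with $R''=1/(2R)$ at the throats and $R''=-1/(2R)$ at the equators. Also $4\pi\rho R^2=dm/dR\ge0$.

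Solve (3) with $A=1$, $A'=0$ at the middle extremal sphere. Since $\rho\ge0$, the flux $J=R^2A'$ is nondecreasing and $A\ge1$.

It remains to adjust the ends, which can be done independently. Take the right end and write $R_*=R_{2n-1}$ and $M=M_+$. Beyond the last throat $J$ equals a constant $J_1\geq0$. Fix $R_s>2M$, and let $m$ rise from $R_*/2$ to $M$ on $[R_s,R_s+\varepsilon]$, following a fixed smooth monotone profile rescaled to this interval. This preserves properties 1 and 2.

Beyond this layer $\rho=0$, so
$$A=a+bv,\qquad v=\sqrt{1-2M/R},\qquad J=bM .$$
The exterior is Schwarzschild, after rescaling $t$, precisely when $a=0$. This is the condition $MA/v-J=0$.

By (4), $A$ and $I=J+2RvA$ change only by $O(\varepsilon)$ across the layer. At its outer edge we therefore have $MA/v-J=A(R_s)\Gamma(R_s)+O(\varepsilon)$, where
$$\Gamma(R_s)=\frac{M}{v_2}+2R_s(v_2-v_1)-\frac{J_1}{A(R_s)},\qquad v_1=\sqrt{1-\frac{R_*}{R_s}},\quad v_2=\sqrt{1-\frac{2M}{R_s}} .$$
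As $R_s\downarrow2M$ we have $\Gamma\to+\infty$. As $R_s\to\infty$ we have $\Gamma\to R_*-M-J_1/A(\infty)<0$.

Fix two values of $R_s$ at which $\Gamma$ has opposite signs. For small $\varepsilon$ the constant $a$ also has opposite signs at these values. Since $a$ depends continuously on $R_s$, it vanishes in between. ∎

The ratio of throat radius to mass can thus be arbitrarily small, while every post-Newtonian parameter of the exterior has its Schwarzschild value.

At an extremal sphere $8\pi p_r=-1/R^2$, and tracelessness gives $2p_\perp=\rho-p_r$. Hence $8\pi R^2(\rho,p_r,p_\perp)$ equals $(0,-1,\tfrac12)$ at each throat and $(2,-1,\tfrac32)$ at each equator. As in [7, 9], the null energy condition fails at the throats and the dominant energy condition holds near the equators.

### 2.2 Solutions in elementary functions

If we drop properties 2 and 3, we can obtain many throats in closed form. Put $\omega=RA'/A$ and $2x=\omega+2R'$. Then (4) gives
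$$2Rx'=1-x^2-\tfrac34\omega^2 .$$
Choose $\omega=(1-x^2)P(x)$, where $P$ is any polynomial for which $\Pi=1-\frac34(1-x^2)P^2$ is positive on $[-1,1]$. Using $x\in(-1,1)$ as the radial coordinate, we find
$$ds^2=A^2dt^2-R^2\left[\frac{4\,dx^2}{(1-x^2)^2\Pi^2}+d\Omega^2\right],$$
$$\ln A=\int\frac{2P}{\Pi}\,dx,\qquad \ln R=\int\left(\frac{2x}{1-x^2}-P\right)\frac{dx}{\Pi}. \tag{5}$$
Both integrands are rational. At $x=\pm1$ the function $1/R$ has a simple zero, $A$ is analytic and positive, and $R'=x-(1-x^2)P/2$ equals $\pm1$. So both ends are asymptotically flat.

For $P=0$ we recover the spatial-Schwarzschild wormhole [4]. For the Chebyshev polynomial $P=T_N$ we have $\Pi\ge1/4$, and $R'$ has the sign of $-T_N$ at every extremum of $T_N$ in $[-\frac13,\frac13]$. The number of throats therefore grows without bound with $N$.

## 3 Extension into the bulk

We now drop spherical symmetry. In units of the anti-de Sitter radius, one side of a $Z_2$-symmetric static bulk has metric $dS^2=V^2dt^2-g$, where $g$ is a Riemannian metric on a four-manifold $\mathcal M$. The vacuum equations are
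$$\nabla^2V=V(\mathrm{Ric}+4g),\qquad \Delta V=4V. \tag{6}$$
Equivalently, $\hat g=V^2d\tau^2+g$ has Ricci tensor $-4\hat g$.

We call the bulk *regular* if the following two conditions hold.

- $\mathcal M$ is smooth, connected and complete as a metric space. Its boundary is the disjoint union of the brane $\Sigma$ and a possibly empty set of horizons $\mathcal H$. The function $V$ vanishes on $\mathcal H$ and is positive elsewhere.
- Each component of $\mathcal H$ is a regular Killing horizon. That is, it is totally geodesic, $|\nabla V|=\kappa>0$ is constant on it, and $\hat g$ is smooth across it when $\tau$ has period $2\pi/\kappa$. The surface gravities $\kappa$ are bounded, which is automatic for finitely many horizons.

Nothing is assumed behind the horizons or at infinity in the bulk. Degenerate horizons, such as the Poincaré horizon, lie at infinite distance and are allowed.

We assume that $\Sigma$ is the union of a compact set and finitely many asymptotically flat ends $E_1,E_2,\dots$. On each end there are Cartesian coordinates, with radius $r$, in which the induced metric $\gamma$ and the redshift function $A=V|_\Sigma$ satisfy
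$$|\gamma_{ij}-\delta_{ij}|+r|\partial\gamma|+r^2|\partial^2\gamma|+r|\partial A|\to0,\qquad A\to\text{const}>0 .$$

Let $\nu$ be the unit normal pointing out of $\mathcal M$. Let $K(X,Y)=g(\nabla_X\nu,Y)$ on $\Sigma$, and put $k=\partial_\nu V/V$. Suppose the brane has the Randall–Sundrum tension $\lambda>0$ and carries matter with density $\rho_b$ and principal pressures $p_i$. With $p=p_1+p_2+p_3$, the junction conditions [3] give
$$K_i=1+\frac{\rho_b+3p_i-p}{\lambda},\qquad k=1-\frac{2\rho_b+p}{\lambda},$$
where the $K_i$ are the eigenvalues of $K$. We shall use only
$$K>0,\qquad K\ge k\gamma,\qquad \operatorname{tr}K+k\ge4,\qquad k\to1\ \text{at infinity}. \tag{7}$$
These hold in vacuum, where $K=\gamma$ and $k=1$. They also hold for matter that decays at infinity and satisfies $\rho_b+p_i\ge0$, $\rho_b\ge p$ and $p_i>-\lambda/3$. Examples are fluids with $0\le p_i\le\rho_b/3$ and Maxwell fields with $\rho_b<\lambda/3$.

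**Theorem 2.** *If the bulk is regular and (7) holds, then $\Sigma$ has at most one end.*

We show that two ends would produce a nonconstant bounded static massless scalar field (Sections 3.2–3.4), and then that no such field exists (Section 3.5). Counting ends by harmonic functions is an idea of Li and Tam [15]. Our gradient estimates use the method of Cheng and Yau [16].

### 3.1 Preliminaries

On $\tau$-independent functions the Laplacian of $\hat g$ is $\mathcal Lf=V^{-1}\operatorname{div}(V\nabla f)$, and the natural measure is $d\mu=V\,d\mathrm{vol}_g$. We write $\hat\nabla^2$ for the Hessian of $\hat g$, and $D$ for the distance in $\mathcal M$.

Since $\Sigma$ is strictly convex and $\mathcal H$ is totally geodesic, a shortest path between points off $\mathcal H$ is a geodesic. It can meet the boundary only at its endpoints, and does so transversally.

Fix an interior point $o$. Put $\varrho=D(o,\cdot)$ and $\zeta=\max\{0,1-\varrho^2/L^2\}$, with $L\ge1$. The Riccati equation in $\hat g$ gives $\mathcal L\varrho\le4\coth\varrho$. Hence, where $\zeta>0$,
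$$|\nabla\ln\zeta|\le\frac{2}{L\zeta},\qquad -\mathcal L\ln\zeta\le\frac{22}{L\zeta^2}. \tag{8}$$
At cut points these inequalities are used in the barrier sense of Calabi [17]. By transversality, $\zeta$ increases at a positive rate when one moves inward from a point of $\Sigma$ where $\zeta>0$.

### 3.2 Bounds on the redshift function and the volume

**Lemma 1.** *The functions $V$ and $|\nabla V|$ are bounded. Along a shortest geodesic from $q\in\Sigma$, with arclength $s$, the measure satisfies $d\mu\le A(q)e^{-4s}\,ds\,d\mathrm{vol}_\gamma(q)$.*

*Proof.* Put $w=|\nabla V|$ and $G=w/(1+V)$. Let a subscript $n$ denote the derivative along $n=\nabla V/w$. Bochner's formula and (6) give
$$\tfrac12\Delta w^2=|\nabla^2V|^2+w^2w_n/V .$$
Since $|\nabla^2V|\ge|\nabla w|$, it follows that
$$\mathcal L\ln w\ge\frac{2w_n}{V}-|\nabla\ln w|^2 .$$
Directly from (6),
$$\mathcal L\ln(1+V)=\frac{4V}{1+V}+\frac{G^2}{V}.$$

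Suppose $\zeta G$ has a positive interior maximum. There $\nabla\ln w=Gn-\nabla\ln\zeta$. If $|\nabla\ln\zeta|>G/10$, then $\zeta G\le20/L$. Otherwise
$$\mathcal L\ln G\ge1.8\,G^2\left(1+\frac1V\right)-1.21\,G^2-4-\frac{G^2}{V}\ge\frac{G^2}{2}-4,$$
and (8) yields $\zeta^2G^2\le8+44/L$. On the boundary $G$ is bounded, because $w=\kappa$ on $\mathcal H$ and $w^2=|\nabla A|^2+k^2A^2$ on $\Sigma$. Letting $L\to\infty$, we conclude that $G$ is bounded.

Next take a shortest geodesic from $q\in\Sigma$ to a point off $\mathcal H$, of length $d$. For $s<d$, let $S(s)$ be the $4\times4$ shape operator in $\hat g$ of the equidistant hypersurfaces, with normal pointing toward the brane. Then $S(0)=K\oplus k$, the $\tau\tau$ entry of $S$ is $-d\ln V/ds$, and $d(\operatorname{tr}S)/ds=|S|^2-4$. So $\Theta=\operatorname{tr}S-4$ obeys
$$\frac{d\Theta}{ds}=2\Theta+|S-1|^2,\qquad\Theta(0)\ge0. \tag{9}$$
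Thus $\Theta\ge0$. The density of $\mu$ is $A(q)\exp(-\int\operatorname{tr}S)$, which proves the volume estimate.

Equation (9) also gives $d\Theta/ds\ge\Theta^2/4$. Since $\Theta$ is finite for $s<d$, we get $\Theta(s)\le4/(d-s)$. If $s_1=d-1>0$, integration of (9) and the Cauchy–Schwarz inequality give
$$\int_0^{s_1}e^{2(s_1-s)}|S-1|^2ds\le4,\qquad\int_0^{s_1}|S-1|\,ds\le\sqrt2 .$$
Therefore $V(s_1)\le A(q)e^{\sqrt2-s_1}$. The bound on $G=|\nabla\ln(1+V)|$ controls the last unit of length, and also the case $d\le1$. Hence $V$ is bounded, and so is $|\nabla V|=G(1+V)$. ∎

### 3.3 The distance between two ends

The next estimate is a quantitative version, for noncompact boundaries, of the mechanism behind [14]. It is proved by a two-point maximum principle; see [18] for this method.

**Lemma 2.** *There are constants $r_0$ and $C_0$ such that, for $q_1,q_2$ in different ends with $r(q_i)\ge r_0$,*
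$$D(q_1,q_2)\ge\ln r(q_1)+\ln r(q_2)-C_0. \tag{10}$$

*Proof.* Throughout, $C$ denotes constants independent of $q_1$ and $q_2$.

**The comparison functions.** Let $B_i\subset\Sigma$ be the closed intrinsic ball about $q_i$ of radius $L_i=r(q_i)/4$, and let $\xi$ be the intrinsic distance from its center. For large $r_0$ these balls are disjoint. On $B_i$ we then have $K\ge k\gamma\ge\frac34\gamma$ and $|\nabla A|/A\le C/L_i$. Away from the center, $\xi$ is smooth and its Hessian is bounded by $C/\xi$.

Choose a smooth function $\delta$ on $B_i$ with
$$\delta=L_i-\xi\ \ \text{for }\xi\ge L_i/2,\qquad L_i/2\le\delta\le L_i\ \ \text{for }\xi\le L_i/2,$$
$$|\nabla\delta|\le1,\qquad |\operatorname{Hess}\delta|\le C/L_i .$$
Here $\operatorname{Hess}$ refers to the four-dimensional boundary metric $A^2d\tau^2+\gamma$.

Fix a smooth function $\vartheta:[0,\infty)\to(0,\pi/2]$ with $\vartheta(0)=\pi/2$, $-\frac14\le\vartheta'<0$, and $\sin\vartheta(x)=1/x$ for $x\ge10$. Define
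$$\varphi_i=\int_0^{\delta}\sin\vartheta(x)\,dx .$$
Then $\varphi_i=\ln\delta+\text{const}$ where $\delta\ge10$. In particular $\varphi_i(q_i)\ge\ln L_i-C$.

**First variation.** Let $(z_1,z_2)$ minimize
$$D(z_1,z_2)-\varphi_1(z_1)-\varphi_2(z_2) \tag{11}$$
on $B_1\times B_2$. Join $z_1$ to $z_2$ by a shortest geodesic, of length $d$. Its outward tangent at $z_i$ makes an angle $\theta_i<\pi/2$ with $\nu$.

Moving $z_i$ along $\Sigma$ increases the distance at a rate of at most $\sin\theta_i<1$. On $\partial B_i$, however, $\varphi_i$ increases inward at unit rate. So $z_i$ is interior to $B_i$. Stationarity then shows that the outward tangent is $\cos\theta_i\,\nu+\nabla\varphi_i$, with $|\nabla\varphi_i|=\sin\theta_i$.

**Second variation.** The geodesic also minimizes length minus $\varphi_1+\varphi_2$ among curves in $\hat g$, because projection to $\mathcal M$ does not increase length. Take four parallel orthonormal fields $e_j$ normal to it in $\hat g$. Use the variations $a(s)e_j$, adding tangential components so that they are tangent to the boundary at both ends. Summing the second variations and using $\widehat{\mathrm{Ric}}=-4\hat g$, we obtain
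$$4\int_0^d(\dot a^2+a^2)\,ds\ \ge\ a(0)^2h_1+a(d)^2h_2. \tag{12}$$
At each endpoint, omitting the index $i$,
$$h=\operatorname{tr}Q+\tan^2\theta\;Q(e,e),\qquad Q=\cos\theta\,(K\oplus k)+\operatorname{Hess}\varphi,\qquad e=\frac{\nabla\varphi}{|\nabla\varphi|}.$$
The last term in $h$ is absent if $\theta=0$. To obtain this formula, choose the frame at the endpoint so that three of the $e_j$ are tangent to the boundary and orthogonal to $e$. The fourth, after its tangential correction, becomes $e/\cos\theta$.

**The endpoint terms.** Where $\delta\ge10$ we have $\sin\theta\le1/\delta$ and $|\operatorname{Hess}\varphi|\le C/\delta^2$. So (7) gives
$$h\ge4\cos\theta-C/\delta^2\ge4-C/\delta^2 .$$
Fix $x_1\geq10$ so that the last expression is nonnegative for $\delta\ge x_1$.

Now suppose $\delta\le x_1$, and take $r_0$ so large that $L_i>2x_1$. Then $\delta=L_i-\xi$, $\theta=\vartheta(\delta)$, $e=\nabla\delta$ and $\operatorname{Hess}\delta(e,e)=0$. Consequently
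$$h\ge\frac{K(e,e)+\vartheta'}{\cos\theta}-\frac{C}{L_i}\ge\frac12-\frac C{L_i}\ge0$$
for large $r_0$.

In all cases, then, $h\ge0$ and $h\ge4-C'e^{-2\varphi}$ for a fixed constant $C'$. Choose $c$ with $4e^{2c}\ge C'$. Since $\tanh y\le0$ for $y\le0$, and $\tanh y\le1-e^{-2y}$ for $y\ge0$, we get
$$h_i\ge4\tanh\alpha_i,\qquad\alpha_i=\varphi_i(z_i)-c .$$

**Conclusion.** Insert $a(s)=\cosh(s-\alpha_1)$ in (12). The left side equals
$$4a(0)^2\tanh\alpha_1+4a(d)^2\tanh(d-\alpha_1).$$
Hence $\tanh(d-\alpha_1)\ge\tanh\alpha_2$, that is, $d\ge\alpha_1+\alpha_2$. The minimum of (11) is therefore at least $-2c$. Evaluating (11) at $(q_1,q_2)$ proves (10). ∎

### 3.4 A scalar field that distinguishes the ends

**Lemma 3.** *If $\Sigma$ has at least two ends, there is a nonconstant smooth function $f$, regular on $\mathcal H$, with*
$$\mathcal Lf=0,\qquad\partial_\nu f=0\ \text{ on }\Sigma,\qquad0\le f\le1. \tag{13}$$

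*Proof.* **A trial function of finite energy.** Choose $C_1$ with $2C_1\ge C_0+1$, and define
$$U_i=\{z\in\mathcal M:\ D(z,q)\le\ln r(q)-C_1\ \text{for some }q\in E_i\text{ with }r(q)\ge r_0\}.$$
The set $U_i$ contains the far part of $E_i$. By (10) and the triangle inequality, $D(U_i,U_j)\ge1$ for $i\ne j$.

Consider a point outside all the $U_i$. Either its nearest brane point $q$ lies in a fixed compact set, or its distance from $q$ exceeds $\ln r(q)-C_1$. Lemma 1 therefore gives
$$\mu\Big(\mathcal M\setminus\bigcup_iU_i\Big)\le C+C\int_{r_0}^\infty r^{-4}\,r^2dr<\infty .$$
The function $f_0=\max\{0,1-D(\cdot,U_1)\}$ is 1-Lipschitz. It equals 1 on $U_1$ and 0 on the other $U_j$. Hence $\mathcal E=\int|\nabla f_0|^2d\mu$ is finite.

**Approximate solutions.** For $0<\varepsilon<1$, minimize
$$\int\big(|\nabla f|^2+\varepsilon\eta^2\big)\,d\mu,\qquad \eta=f-f_0\in W^{1,2}(\mathcal M,\mu),$$
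with no boundary condition imposed. The minimum is at most $\mathcal E$. By truncation, the minimizer satisfies $0\le f\le1$. It solves $\mathcal Lf=\varepsilon\eta$ with $\partial_\nu f=0$ on $\Sigma$.

Near a horizon this is an ordinary elliptic equation for the smooth metric $\hat g$. Its right side is locally Lipschitz, so $f$ is locally of class $C^{2,\alpha}\cap W^{3,2}$, including at $\Sigma$ and $\mathcal H$. Moreover,
$$\int|\nabla f|^2d\mu\le\mathcal E,\qquad\int(\mathcal Lf)^2d\mu\le\mathcal E. \tag{14}$$

**Restriction to the brane.** We use Reilly's argument [19]. The vector field $Y=\hat\nabla^2f(\nabla f,\cdot)-(\mathcal Lf)\nabla f$ has $\hat g$-divergence
$$|\hat\nabla^2f|^2-(\mathcal Lf)^2-4|\nabla f|^2 .$$
On $\Sigma$ the Neumann condition gives $Y\cdot\nu=-K(\nabla f,\nabla f)$. Horizons contribute no flux, because $V=0$ there. Thus
$$\int_\Sigma\zeta^2K(\nabla f,\nabla f)A+\int\zeta^2|\hat\nabla^2f|^2d\mu=\int\zeta^2\big[(\mathcal Lf)^2+4|\nabla f|^2\big]d\mu-2\int\zeta\,Y\cdot\nabla\zeta\,d\mu .$$
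Absorb the Hessian in the last term by the Cauchy–Schwarz inequality, use (14), and let $L\to\infty$. This gives
$$\int_\Sigma K(\nabla f,\nabla f)\,A\le C\mathcal E, \tag{15}$$
with $C$ independent of $\varepsilon$.

Next, the divergence theorem for $\zeta^2\eta^2V^2\nabla V$ gives
$$\int_\Sigma\zeta^2\eta^2kA^3=\int\Big[V\,\nabla(\zeta^2\eta^2)\cdot\nabla V+\zeta^2\eta^2\big(2|\nabla V|^2+4V^2\big)\Big]d\mu .$$
By Lemma 1 the right side stays bounded as $L\to\infty$, for fixed $\varepsilon$. Since $k\to1$, it follows that $\eta$ is square integrable on each end of the brane.

Hardy's inequality in three dimensions,
$$\int_{r>r_1}\frac{\eta^2}{r^2}\le C\int_{r>r_1}|\nabla\eta|^2,$$
therefore applies. It needs no condition at $r=r_1$, because the inner boundary term has the favorable sign. Fix $r_1$ large. Then $\eta=f-1$ on $E_1\cap\{r>r_1\}$, and $\eta=f$ on $E_2\cap\{r>r_1\}$. By (15),
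$$\int_{E_1,\,r>r_1}\frac{(f-1)^2}{r^2}+\int_{E_2,\,r>r_1}\frac{f^2}{r^2}\le C\mathcal E, \tag{16}$$
uniformly in $\varepsilon$.

**The limit.** By local elliptic estimates, a subsequence converges as $\varepsilon\to0$ to a smooth solution of (13). By Fatou's lemma the limit satisfies (16). No constant does so, since $r^{-2}$ is not integrable on a three-dimensional end. ∎

### 3.5 A Liouville theorem

The quantity we estimate is $V|\nabla f|$, the norm of the gradient in the optical metric $g/V^2$. The relevance of this metric to the null energy condition is well known [13].

**Lemma 4.** *Every solution of (13) that is regular on $\mathcal H$ is constant.*

*Proof.* Where $\nabla f\ne0$ and $V>0$, put
$$u=\ln V,\qquad \chi=\ln|\nabla f|,\qquad \Psi=u+\chi,\qquad n=\nabla f/|\nabla f| .$$
Bochner's formula in $\hat g$ reads
$$\tfrac12\mathcal L|\nabla f|^2=|\nabla^2f|^2+(u_n^2-4)|\nabla f|^2 ,$$
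where $u_n^2|\nabla f|^2$ comes from the $\tau\tau$ entry of $\hat\nabla^2f$. Keeping only the row and column of $\nabla^2f$ along $n$, we have
$$|\nabla^2f|^2\ge(2|\nabla\chi|^2-\chi_n^2)|\nabla f|^2 .$$
Hence $\mathcal L\chi\ge u_n^2-\chi_n^2-4$. Since $\mathcal Lu=4$ by (6), the cosmological term cancels:
$$\mathcal L\Psi\ge2u_n\Psi_n-\Psi_n^2 . \tag{17}$$
On the brane, (7) gives $\partial_\nu\Psi=k-K(n,n)\le0$.

Fix $N>0$ and put $F=\frac14e^{N(f-1)}$. Then $\frac14e^{-N}\le F\le\frac14$, $\nabla F=NF\nabla f$ and $\mathcal LF=N^2F|\nabla f|^2$.

Let $X=\zeta V|\nabla f|$, and consider a positive maximum of $Xe^F$. It does not lie on $\mathcal H$, where $X=0$. It does not lie on $\Sigma$ either, because there $\partial_\nu(\Psi+F)\le0$, while $\zeta$ increases inward at a positive rate.

At an interior maximum,
$$|\Psi_n|\le NF|\nabla f|+|\nabla\ln\zeta|,\qquad \mathcal L(\Psi+F+\ln\zeta)\le0 .$$
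Together with (17), these give
$$N^2F(1-2F)|\nabla f|^2\le2|\nabla u|\big(NF|\nabla f|+|\nabla\ln\zeta|\big)+2|\nabla\ln\zeta|^2-\mathcal L\ln\zeta .$$
By Lemma 1, $C_V=\sup(V+|\nabla V|)$ is finite. Multiplying by $\zeta^2V^2$ and using (8), we find
$$\tfrac12N^2FX^2\le2C_VNFX+\frac{34\,C_V^2}{L},$$
and therefore
$$X^2\le\frac{4C_V}{N}X+\frac{272\,e^NC_V^2}{N^2L}.$$

Let $L\to\infty$ with $N$ fixed. Since $1\le e^F\le e^{1/4}$, we obtain $V|\nabla f|\le4e^{1/4}C_V/N$ everywhere. As $N$ is arbitrary, $\nabla f=0$. ∎

If $\Sigma$ had two ends, Lemmas 3 and 4 would contradict each other. This proves Theorem 2. ∎

### 3.6 Zero tension

The tension cannot be dispensed with in Theorem 2. Suppose that it vanishes together with the bulk cosmological constant. Then
$$\nabla^2V=V\,\mathrm{Ric},\qquad \Delta V=0,\qquad K=0,\qquad k=0 .$$

**Proposition.** *In this case a wormhole (2) solving (1) has a complete static bulk without horizons if and only if it is the spatial-Schwarzschild wormhole.*

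*Proof.* Reflect the bulk across the brane. The doubled fields are $C^2$ and solve the static equations, so they are smooth in harmonic coordinates.

A theorem of Case [20], extending one of Anderson, states that a positive solution $V$ of these equations on a complete manifold without boundary is constant. So $A$ is constant, and (3) gives $\rho=0$. Then $m$ is constant, and it is positive because there is a throat. This is the spatial-Schwarzschild wormhole.

Conversely, take the static Kaluza–Klein bubble [21], in which $y$ has period $8\pi m$:
$$V=1,\qquad g=\Big(1-\frac{2m}{r}\Big)dy^2+\frac{dr^2}{1-2m/r}+r^2d\Omega^2 .$$
The region $0\le y\le4\pi m$ is complete. Its boundary is the fixed set of $y\to-y$, and so is totally geodesic. It consists of the sheets $y=0$ and $y=4\pi m$, which join smoothly at $r=2m$ to form the required wormhole. ∎

This half-bubble is a known geometry [21], and it is the member $a=0$, $b=1$ of the five-dimensional family used in [7]. The two ends of its brane stay within distance $4\pi m$ of each other through the bulk. That is exactly the behavior which Lemma 2 excludes at positive tension.

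## 4 Summary

We have extended the results of [7] in two directions.

1. The brane equation ${}^{(4)}R=0$ places no restriction on the number or the radii of nondegenerate throats and equators. This remains true if one requires nonnegative effective density and exactly Schwarzschild exteriors. The throats can be arbitrarily small compared with the mass.

2. No static wormhole joining two asymptotically flat regions of a positive-tension vacuum brane has a regular static vacuum bulk. This covers all such wormholes in [4–7] and in Section 2, as well as nonspherical ones, whatever their size or the sign of their mass. Brane matter satisfying (7) does not help. In any static extension whose horizons are regular and have bounded surface gravities, the region outside the horizons is incomplete at a finite distance from the brane.

At zero tension, and without horizons, only the spatial-Schwarzschild wormhole survives among the spherical solutions.

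Theorem 2 establishes incompleteness; it does not assert that the curvature diverges. It does not cover models containing a negative-tension brane, a timelike extra dimension, nonstatic bulks, or wormholes whose two mouths open into the same asymptotic region.
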